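\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Short geodesics from a slice of the 120-cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Agol's theorem that the systole of a closed hyperbolic 4-manifold can be arbitrarily small, without subgroup separability, congruence subgroups or the theory of arithmetic lattices.
\end{abstract}

\maketitle

\section{Introduction}

In dimensions 2 and 3, short geodesics are produced by pinching curves and by Dehn filling. Neither is available in dimension 4, where the first closed examples are due to Agol \cite{Agol}. He takes two disjoint rational hyperplanes which pass close to each other, and finds a finite cover of an arithmetic manifold in which they project to disjoint embedded hypersurfaces. He then cuts along these and doubles. The difficulty is to find the cover, and for this he uses the separability of geometrically finite subgroups \cite{S,ALR}. The construction was extended to all dimensions by Belolipetsky and Thomson \cite{BT} and by Bergeron, Haglund and Wise \cite{BHW}, and it was refined in \cite{Douba,DH}. The simplest earlier proof we know is that of \cite{BT}, where the cover comes from a generalization of a lemma of Margulis and Vinberg on congruence subgroups. That proof also uses Selberg's lemma, and the cocompactness theorem for arithmetic groups, both for the lattice and for the stabilizers of the hyperplanes.

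The purpose of this note is to show that in dimension 4 the search for a cover can be skipped. Slice the right-angled 120-cell by one rational hyperplane $Q$ close to a facet, and take the region between $Q$ and those walls of the 120-cell tiling which miss $Q$. These walls are disjoint from $Q$ by definition, and they meet one another only at right angles, so nothing has to be separated. It remains to see that the region is compact modulo its symmetries, which comes down to the discreteness of $\ZZ[\frac{1+\sqrt5}{2}]$ in $\RR^2$. The only results we quote are the description of the regular 600-cell and Poincar\'e's theorem on reflection groups.

The ingredients are known. Reflecting in two nearby hyperplanes is Agol's idea. Intersecting the half-spaces of a right-angled tiling which contain a given set, and observing that distant tiles are cut off, is the idea behind Scott's separability theorem \cite{S}, \cite[\S3.1]{ALR}; Douba and Huang \cite{DH} use it to prescribe the systole of a surface. Bounding Galois conjugates by a definite form is classical, and is also done in \cite{BT}. The final gluing is the coloring construction of Vesnin \cite{V} and Davis--Januszkiewicz \cite{DJ}, which Martelli \cite{M} applied to a layer of 120-cells placed over a dodecahedral 3-manifold. Our contribution is to apply Scott's construction to a single hyperplane which is not a wall, and to let the boundary it produces serve as the second mirror.

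\section{The 120-cell}

Put $\phi=\frac{1+\sqrt5}{2}$ and $\OO=\ZZ[\phi]$. Write vectors of $\RR^5$ as $x=(x_0,x')$ with $x'\in\RR^4$, and let
\[
\ip{x}{z}=-2\phi\,x_0z_0+x'\cdot z'.
\]
We use the Klein model: $\HH^4$ is the ball $\{y\in\RR^4:|y|^2<2\phi\}$, where $y$ stands for the line through $(1,y)$.

Let $V\subset\OO^4$ consist of the even permutations of
\[
(\pm2,0,0,0),\qquad(\pm1,\pm1,\pm1,\pm1),\qquad(\pm\phi,\pm1,\pm\phi^{-1},0).
\]
These are the 120 vertices of a regular 600-cell, and adjacent vertices $a,b$ satisfy $a\cdot b=2\phi$ \cite[\S8.7]{Cox}. The dual 120-cell $D\subset\RR^4$ is the complement of the open half-spaces
\[
U_a=\{y\in\RR^4: a\cdot y>2\phi\},\qquad a\in V.
\]
Its facets have normals $n_a=(1,a)$, with $\ip{n_a}{n_a}=4-2\phi=2\phi^{-2}$, and with $\ip{n_a}{n_b}=0$ when $a,b$ are adjacent. If $y$ is a vertex of $D$, then $(1,y)$ is orthogonal to four mutually orthogonal vectors of positive norm, so it has negative norm. Hence $D$ is a compact right-angled polytope in $\HH^4$. The reflection in $W_a=\partial U_a\cap\HH^4$ is
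\[
s_a(x)=x-\phi^2\ip{x}{n_a}\,n_a ,
\]
so the group $\G$ generated by the $s_a$ preserves $\OO^5$.

Poincar\'e's theorem \cite[Theorem 6.4.3]{Davis} says the following. The \emph{tiles} $\g D$, for $\g\in\G$, form a locally finite tiling of $\HH^4$. The relations $s_a^2=1$, together with $s_as_b=s_bs_a$ for adjacent $a,b$, give a presentation of $\G$. The stabilizer of a point $y\in D$ is generated by those $s_a$ with $y\in W_a$.

By the presentation, there is a homomorphism $c:\G\to(\ZZ/2)^V$ sending each $s_a$ to the basis vector $e_a$. Call $\g W_a$ a \emph{wall of color} $a$. The color is well defined, because $c$ sends the reflection in this wall to $e_a$. The generators of the stabilizer of $y\in D$ commute, so $c$ is injective on this stabilizer, and the only walls through $y$ are the $W_a$ containing $y$. Translating by $\G$, we obtain:
\begin{enumerate}
\item[(i)] $\ker c$ acts freely on $\HH^4$;
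\item[(ii)] the walls form a locally finite family and miss the interiors of the tiles, and the walls through any one point are mutually orthogonal and have different colors.
\end{enumerate}

\section{Systoles}

\begin{theorem}[Agol]\label{systole}
For every $\e>0$, some closed hyperbolic 4-manifold contains a closed geodesic of length less than $\e$.
\end{theorem}

\begin{proof}
Let $b=(2,0,0,0)\in V$, so that $W_b$ is the hyperplane $y_1=\phi$. Choose positive integers $p,q$ with $p/q<\phi$ such that the segment
\[
g=\{(t,0,0,0): p/q\le t\le\phi\}
\]
has hyperbolic length $l(g)<\e/4$. Every $a\in V$ other than $b$ has first coordinate less than 2. So $g$ lies in the interior of $D$, apart from one endpoint, which lies on $W_b$ and on no other wall. Let $Q\subset\HH^4$ be the hyperplane $y_1=p/q$. By rotational symmetry about the $y_1$-axis, $g$ is perpendicular to $Q$ and to $W_b$. The vector $v=(p,2\phi q,0,0,0)\in\OO^5$ is normal to $Q$, since $\ip{(1,y)}{v}=2\phi(qy_1-p)$.

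For each wall $W$ disjoint from $Q$, let $W^+$ be the closed half-space of $\HH^4$ which is bounded by $W$ and contains $Q$. Define
\[
X=\{y\in\HH^4: y_1\ge p/q\}\cap\bigcap_{W\cap Q=\emptyset}W^+,
\qquad
H=\{\g\in\ker c:\g v=v\}.
\]
Since $Q$ meets the interior of $D$, every $W^+$ contains $D$, and so $g\subset X$. Call $Q$ and the walls disjoint from it the \emph{mirrors}, and give $Q$ a new color $*$. A point of $Q$ lies on no other mirror. So by (ii), near each of its points $X$ is an orthant bounded by $k$ mutually orthogonal mirrors of different colors, for some $0\le k\le4$. The group $H$ preserves $X$, the set of mirrors and their colors, and it acts freely by (i). Hence $N=X/H$ has the same local description.

\medskip
\noindent\emph{Claim: $N$ is compact.}
\medskip

As $D$ lies inside the open ball $\HH^4$, the open sets $U_a$ cover the boundary sphere. By the Lebesgue number lemma, every hyperplane of $\HH^4$ of small enough Euclidean diameter lies in some $U_a$. So there is a constant $0<\lambda<1$, depending only on $D$, such that every hyperplane lying in no $U_a$ has Euclidean distance at most $\sqrt{2\phi\lambda}$ from the origin.

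The set $X$ is the closure of its interior, so it is covered by the tiles whose interiors meet it. Let $\g^{-1}D$ be such a tile. Then $\g Q$ lies in no $U_a$. Indeed, if $\g Q\subset U_a$, then $\g^{-1}W_a$ is a mirror, so $\g X$ lies in the closure of $U_a$ and misses the interior of $D$. Put $w=\g v\in\OO^5$. The hyperplane $\g Q$ has equation $w'\cdot y=2\phi w_0$, so its Euclidean distance from the origin is $2\phi|w_0|/|w'|$. Therefore
\[
2\phi w_0^2\le\lambda|w'|^2
\qquad\text{and}\qquad
\ip{v}{v}=\ip{w}{w}\ge(1-\lambda)|w'|^2 .
\]
Next apply the Galois conjugation $t\mapsto\bar t$ of $\QQ(\sqrt5)$ to the equation $\ip{v}{v}=\ip{w}{w}$. Since $\bar\phi=-\phi^{-1}$, this gives
\[
\overline{\ip{v}{v}}=2\phi^{-1}\bar w_0^2+\bar w_1^2+\dots+\bar w_4^2 .
\]
Thus every coordinate of $w$ satisfies
\begin{equation}\label{bound}
w_i^2\le\frac{\ip{v}{v}}{1-\lambda},
\qquad
\bar w_i^2\le\overline{\ip{v}{v}} .
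\end{equation}
The pairs $(t,\bar t)$ with $t\in\OO$ form a lattice in $\RR^2$. So there are finitely many possibilities for $w$, and hence for the pair $(\g v,c(\g))$. If $\g_1$ and $\g_2$ give the same pair, then $\g_2^{-1}\g_1$ lies in $H$ and carries $\g_1^{-1}D$ to $\g_2^{-1}D$. The closed set $X$ is therefore covered by finitely many $H$-orbits of tiles, which proves the claim.

\medskip

Now we double $N$ once for each color. For $i\in C=V\cup\{*\}$, let $N_i\subset N$ be the image of the set of points of $X$ which lie on a mirror of color $i$. Let $M$ be the quotient of $N\times(\ZZ/2)^C$ by the identifications
\[
(x,u)\sim(x,u+e_i)\qquad\text{for } x\in N_i .
\]
If $k$ mirrors meet at $x$, then their colors are different, so exactly $2^k$ orthants are glued at $(x,u)$. They fit together like the $2^k$ pieces into which $k$ orthogonal hyperplanes cut a ball. Hence $M$ is a hyperbolic 4-manifold without boundary, and it is compact by the claim.

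The segment $g$ meets the mirrors only at its ends. One end lies only on $Q$, the other lies only on $W_b$, and $g$ is perpendicular to both. So the copies of its image in $N$ labelled by $u=0,\ e_b,\ e_b+e_*,\ e_*$ join up to form a closed geodesic of length $4\,l(g)<\e$. The component of $M$ containing this geodesic is the required manifold.
\end{proof}

\section{Conclusion}

The number of colors does not depend on $\e$, so the proof also controls the volume.

\begin{theorem}\label{volume}
There is a constant $A$ such that, for $0<\e<1$, the manifold in Theorem \ref{systole} may be chosen with volume at most $A\e^{-4}$.
\end{theorem}

\begin{proof}
Choose $p/q$ among the Fibonacci ratios $\frac11,\frac32,\frac85,\frac{21}{13},\dots$. These satisfy $0<\phi-p/q<q^{-2}$, and each denominator is at most three times the previous one. Hyperbolic and Euclidean lengths are comparable on $D$, so we can achieve $l(g)<\e/4$ with $q=O(\e^{-1/2})$. Both $\ip{v}{v}$ and its conjugate are $O(q^2)$, so \eqref{bound} allows $O(q^2)$ values for each $w_i$. Moreover $w'$ determines $w_0$ up to sign. Hence there are $O(q^8)=O(\e^{-4})$ possible vectors $w$. Each accounts for at most $2^{120}$ orbits of tiles, and $M$ consists of $2^{121}$ copies of $N$.
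\end{proof}

For comparison, the estimate in \cite[\S4]{BT}, which was not meant to be sharp, has exponent 200 in dimension 4. It is also shown there that the volume of those manifolds is at least a constant times $\e^{-2}$. We do not know whether the exponent 2 can be attained.

Our argument starts from a compact right-angled polytope, and these exist only up to dimension 4 \cite{PV}. In higher dimensions it therefore does not replace the arguments of \cite{BT,BHW}.

\begin{thebibliography}{99}

\bibitem{Agol}
I.~Agol, \emph{Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290 (2006).

\bibitem{ALR}
I.~Agol, D.~D. Long, and A.~W. Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. (2) \textbf{153} (2001), 599--621.

\bibitem{BT}
M.~V. Belolipetsky and S.~A. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. \textbf{11} (2011), 1455--1469.

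\bibitem{BHW}
N.~Bergeron, F.~Haglund, and D.~T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2) \textbf{83} (2011), 431--448.

\bibitem{Cox}
H.~S.~M. Coxeter, \emph{Regular polytopes}, third edition, Dover, 1973.

\bibitem{Davis}
M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DJ}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{Douba}
S.~Douba, \emph{Systoles of hyperbolic hybrids}, Tunis. J. Math. \textbf{7} (2025), 193--198.

\bibitem{DH}
S.~Douba and J.~Huang, \emph{Density of systoles of hyperbolic manifolds}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 1819--1824.

\bibitem{M}
B.~Martelli, \emph{Hyperbolic three-manifolds that embed geodesically}, arXiv:1510.06325 (2015).

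\bibitem{PV}
L.~Potyagailo and E.~Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. \textbf{80} (2005), 63--73.

\bibitem{S}
P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565.

\bibitem{V}
A.~Yu. Vesnin, \emph{Three-dimensional hyperbolic manifolds of L\"obell type}, Siberian Math. J. \textbf{28} (1987), 731--734.

\end{thebibliography}

\end{document}
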